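\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sw}{Sw}

\title[Deligne's finiteness by averaging]{Deligne's finiteness theorem by averaging over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
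We give a short proof of Esnault's form of Deligne's finiteness theorem: on a geometrically connected, geometrically unibranch scheme of finite type over a finite field, the irreducible lisse $\Ql$-sheaves of given rank which become tame on a given finite \'etale cover are finite in number up to twist. Starting from purity and Weil~II, the proof consists of a variance computation and the pigeonhole principle. It needs no alteration, no Lefschetz theorem and no descent, and it does not assume the case of curves. The same argument gives Deligne's original theorem, on any normal scheme.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $X$ be a geometrically connected, geometrically unibranch scheme of finite type over $k=\F_q$, and let $\ell$ be a prime not dividing $q$. Lisse $\Ql$-sheaves on $X$ are continuous representations of $\pi_1(X)$ (see \cite[Lem.~7.4.10]{BS15}). A \emph{twist} of such a sheaf is its tensor product with a character of the Galois group of $k$. Finiteness theorems for irreducible sheaves up to twist require a bound on the rank and a bound on the wild ramification.

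\medskip

The latter can be imposed in two ways. Given a finite \'etale cover $\alpha:X'\to X$, the ramification of $\sV$ is \emph{bounded by $\alpha$} if $\sV$ pulls back to a tame sheaf on every smooth curve mapping to $X'$. Suppose instead that $X$ is normal, with a normal compactification $\bar X$ and an effective Cartier divisor $D$ supported on $\bar X\setminus X$. The ramification of $\sV$ is \emph{bounded by $D$} if, for every smooth curve $C\to X$ with smooth compactification $\bar C$, the Swan conductor of $\sV|_C$ is at most the pullback $D|_{\bar C}$.

\begin{definition}
For $r\ge1$, we write $\sS(X,r,\alpha)$, resp.\ $\sS(X,r,D)$, for the set of irreducible lisse $\Ql$-sheaves of rank $r$ whose ramification is bounded by $\alpha$, resp.\ by $D$, taken up to isomorphism and twist.
\end{definition}

Deligne showed that $\sS(X,r,D)$ is finite for smooth $X$, by constructing a moduli space of finite type and using companions \cite[Thm.~1.1]{EK12}. Esnault \cite{Esn17} extended this to normal $X$ by reduction to the smooth case, and found a much shorter, independent proof of the following variant.

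\begin{thm}[Esnault]\label{thm:main}
The set $\sS(X,r,\alpha)$ is finite for every geometrically connected, geometrically unibranch scheme $X$ of finite type over a finite field, every finite \'etale cover $\alpha:X'\to X$ and every $r\ge1$.
\end{thm}

Her proof passes to an alteration of $X'$ with a good compactification \cite{dJ96}. There, the comparison of the notions of tameness \cite{KS10} and the tame Lefschetz theorem \cite{EKin16} (see also \cite[App.~C]{Dri12}) provide one curve on which all irreducible tame sheaves stay irreducible. Finiteness on that curve comes from the Langlands correspondence \cite{Laf02} and the finiteness of cusp forms of bounded level. Finally one descends along the alteration and along the extension of constants. More recently, Hu and Teyssier \cite{HT25} have reproved and generalised Deligne's theorem through uniform bounds for the Betti numbers of the sheaves on $X$, which rest on the theory of singular supports and characteristic cycles.

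\medskip

In this note we prove Theorem~\ref{thm:main} directly. Of the Langlands correspondence we keep only one consequence, the purity of an individual irreducible sheaf. Apart from this we use Weil~II, on which Lafforgue's work already depends, and the standard formalism of $\ell$-adic cohomology. We do not compactify $X$, and we look at ramification only on curves, where it is defined.

The idea is as follows. Averages of Frobenius traces over $\F_Q$ and a few of its extensions detect whether two pure irreducible sheaves are twists of each other, provided $Q$ is large. A priori, how large depends on the sheaves. However, a random curve of bounded degree has almost the same averages as $X$, for $Q$ and for $Q^2$ simultaneously. So beyond a fixed $Q_0$ the test gives the same answer for $Q$ as for $Q^2$, and therefore its answer is already correct for $Q_0$. The sheaves then form a bounded, uniformly separated set in a finite-dimensional space of functions.

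The cover $\alpha$ enters only through Lemma~\ref{lem:betti}. Adapting this lemma gives the finiteness of $\sS(X,r,D)$ for normal $X$ as well (Theorem~\ref{thm:D}).

\medskip

{\it Sources of the ideas.} The final packing argument is known. On curves it is worked out by Fouvry, Kowalski and Michel \cite{FKM13}, who attribute it to Deligne and to Venkatesh. It extends to higher dimension once Betti numbers are bounded uniformly; compare \cite{SFFK23} and \cite{HT25}. An induction on the degree of points, along curves of controlled complexity, is the method of Deligne in \cite{Del12}. Lemma~\ref{lem:sample} is a version, for several extension fields at once, of pairwise independent sampling \cite{CG89} along random polynomial curves (see \cite{Guo13}). Inequality \eqref{eq:turan} is a weak case of Tur\'an's power sum inequalities \cite{Tur84}. What we add is the passage between $Q$ and $Q^2$ in Proposition~\ref{prop:key}, which makes both a Lefschetz theorem and uniform Betti bounds on $X$ unnecessary.

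\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix an isomorphism $\Ql\cong\C$. A lisse sheaf has \emph{weight $0$} if its Frobenius eigenvalues at all closed points have absolute value $1$. Cohomology is taken over the algebraic closure of the base field, and $h^i_c=\dim H^i_c$. Besides the trace formula, Poincar\'e duality, and constructibility and base change for $R^if_!$, we use the following three results. In each of them the base field is a finite field $\F_Q$.
\begin{enumerate}
\item[(A)] On a smooth connected scheme, an irreducible lisse sheaf has a twist with determinant of finite order \cite[1.3.4]{Del80}, and this twist has weight $0$ (\cite[VII.6, VII.7]{Laf02}, corrected in \cite[1.5--1.9]{Del12}; see also \cite[\S4.2]{EK12}).
\item[(B)] If $\sF$ has weight $0$ on a separated scheme $Z$ of finite type, the Frobenius eigenvalues on $H^i_c(Z,\sF)$ have absolute value at most $Q^{i/2}$ \cite[3.3.1]{Del80}.
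\item[(C)] If $\sF$ is lisse of rank $\rho$ on a smooth affine curve $C$, then $\chi_c(C,\sF)=\rho\,\chi_c(C,\Ql)-\Sw(\sF)$, where $\Sw(\sF)$ is the degree of the Swan conductor (Grothendieck--Ogg--Shafarevich, see \cite[2.2.1.2]{Lau87}).
\end{enumerate}
In (C), the curve need not be connected. The groups $H^0_c$ vanish and $h^2_c(C,\sF)\le\rho\,h^2_c(C,\Ql)$, so
\begin{equation}\label{eq:gos}
h^1_c(C,\sF)\le\rho\,h^1_c(C,\Ql)+\Sw(\sF).
\end{equation}

\medskip

The hypotheses make $X$ geometrically irreducible, and $\pi_1(U)\to\pi_1(X)$ is onto for every non-empty open $U\subset X_{\rm red}$ \cite[Tag 0BQI]{Stacks}. Hence $\sS(X,r,\alpha)$ injects into $\sS(U,r,\alpha|_U)$. So we may assume that $X$ is smooth and affine, with an \'etale map $\pi:X\to\A^d$. Let $e$ bound the number of points in the geometric fibres of $\pi$, and put
\[
R=er^2,\qquad \eps=2^{-R-2}.
\]
By (A) we can choose a set $\sT$ of representatives of $\sS(X,r,\alpha)$ of weight $0$. Let $\sH$ be the set of sheaves $\sW\otimes\sV^\vee$ with $\sV,\sW\in\sT$. They have weight $0$, rank $r^2$ and ramification bounded by $\alpha$.

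From now on $Q$ is a power of $q$. Let $Z$ be smooth and affine of pure dimension $n$ over a subfield of $\F_Q$, possibly empty, and let $\sF$ be a lisse sheaf of weight $0$ on $Z$. Writing $t_\sF(x)$ for the trace of the geometric Frobenius at $x$, we set
\[
a(Z,\sF,Q)=Q^{-n}\sum_{x\in Z(\F_Q)}t_\sF(x),\qquad
M(Z,\sF,Q)=\max_{1\le j\le R}|a(Z,\sF,Q^j)|.
\]

\begin{lem}\label{lem:gap}
Let $h=h^{2n}_c(Z,\sF)$ and $b=\sum_{i<2n}h^i_c(Z,\sF)$. Then
\[
M(Z,\sF,Q)\ \begin{cases}
\le bQ^{-1/2}&\text{if }h=0,\\
\ge4\eps-bQ^{-1/2}&\text{if }1\le h\le R.
\end{cases}
\]
\end{lem}

\begin{proof}
Let $z_1,\dots,z_h$ be the eigenvalues of the Frobenius of $\F_Q$ on $H^{2n}_c(Z,\sF)(n)$. This space is the sum, over the geometric components of $Z$, of the geometric coinvariants of a stalk of $\sF$, so $|z_i|=1$. Put $p_j=\sum_iz_i^j$. The trace formula and (B) give
\[
|a(Z,\sF,Q^j)-p_j|\le bQ^{-j/2}.
\]
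This settles the case $h=0$. If $1\le h\le R$, write $P(T)=\prod_i(T-z_i)=\sum_jc_jT^j$. Then $0=\sum_iP(z_i)=hc_0+\sum_{j=1}^hc_jp_j$, with $|c_0|=1$ and $\sum_j|c_j|\le2^h$. Hence
\begin{equation}\label{eq:turan}
\max_{1\le j\le h}|p_j|\ge2^{-h}\ge4\eps,
\end{equation}
which gives the second case.
\end{proof}

Let $\Phi(Q)$ be the set of maps $\varphi:\A^1\to\A^d$ given by $d$ polynomials over $\F_Q$ of degree $<4R$. For $\varphi\in\Phi(Q)$, form the fibre product
\[
C_\varphi=\{(t,x)\in\A^1\times X:\ \varphi(t)=\pi(x)\}
\]
over $\F_Q$. It is affine and \'etale over $\A^1$, with at most $e$ points in each geometric fibre. Thus it is a smooth curve with at most $e$ geometric components. In particular $h^0_c(C_\varphi,\sF)=0$ and $h^2_c(C_\varphi,\sF)\le R$ for $\sF\in\sH$.

\begin{lem}\label{lem:betti}
There is a constant $B$ such that $h^1_c(C_\varphi,\sF)\le B$ for all $Q$, all $\varphi\in\Phi(Q)$ and all $\sF\in\sH$.
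\end{lem}

\begin{proof}
The curve $C'_\varphi=C_\varphi\times_XX'$ is a finite \'etale cover of $C_\varphi$, so pullback to it is injective on $H^1_c$. As $\sF$ is tame on $C'_\varphi$, \eqref{eq:gos} gives
\[
h^1_c(C_\varphi,\sF)\le h^1_c(C'_\varphi,\sF)\le r^2h^1_c(C'_\varphi,\Ql).
\]
All the $C'_\varphi$ are fibres of one affine morphism $f$ of finite type, whose base is the space $\A^{4Rd}_k$ of coefficients of $\varphi$. The right-hand side is bounded because $R^1f_!\Ql$ is constructible.
\end{proof}

\begin{lem}\label{lem:sample}
For every $\sF\in\sH$ and every $Q$, there is a $\varphi\in\Phi(Q)$ such that
\[
|a(C_\varphi,\sF,Q^j)-a(X,\sF,Q^j)|\le7R^2Q^{-1/2}\qquad\text{for }j=1,\dots,2R.
\]
\end{lem}

\begin{proof}
Fix $j\le2R$ and let $L=\F_{Q^j}$. For $y\in L^d$ put
\[
g(y)=\Big(\sum_{x\in X(L),\ \pi(x)=y}t_\sF(x)\Big)-a(X,\sF,Q^j).
\]
Then $g$ has mean $0$ on $L^d$ and $|g|\le2R$. The difference to be estimated is
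\[
\delta_j(\varphi)=Q^{-j}\sum_{t\in L}g(\varphi(t)).
\]

Call $(t,t')\in L^2$ \emph{good} if the minimal polynomials of $t$ and $t'$ over $\F_Q$ are distinct and both of degree $j$. At most $jQ^{j-1}$ elements fail to generate $L$ over $\F_Q$, and at most $jQ^j$ pairs are conjugate. So the proportion of pairs which are not good is at most $3j/Q\le6R/Q$.

Now draw $\varphi$ uniformly from $\Phi(Q)$. For a good pair, the $\F_Q$-linear map $\varphi\mapsto(\varphi(t),\varphi(t'))$ is onto $L^d\times L^d$ by the Chinese remainder theorem, since $2j\le4R$. Thus $\varphi(t)$ and $\varphi(t')$ are independent and uniform, and $g(\varphi(t))\overline{g(\varphi(t'))}$ has expectation $0$. Expanding the square, we find
\[
\mathbb E\,|\delta_j(\varphi)|^2\le(2R)^2\cdot6R/Q=24R^3/Q.
\]
Hence some $\varphi$ satisfies $\sum_{j=1}^{2R}|\delta_j(\varphi)|^2\le48R^4/Q$.
\end{proof}

Fix a power $Q_0$ of $q$ such that $(B+7R^2)Q_0^{-1/2}\le\eps$.

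\begin{prop}\label{prop:key}
Let $\sF\in\sH$. Then $M(X,\sF,Q_0)\le\eps$ if $H^{2d}_c(X,\sF)=0$, and $M(X,\sF,Q_0)\ge3\eps$ otherwise.
\end{prop}

\begin{proof}
Let $Q\ge Q_0$ and take $\varphi$ as in Lemma~\ref{lem:sample}. The two numbers
\[
M(X,\sF,Q)\quad\text{and}\quad M(X,\sF,Q^2)
\]
involve only the fields $\F_{Q^j}$ with $j\le2R$. So each changes by at most $7R^2Q^{-1/2}$ when $X$ is replaced by $C_\varphi$. Lemma~\ref{lem:gap} applies to $C_\varphi$ with $b\le B$. It shows that the two numbers are both $\le\eps$ if $H^2_c(C_\varphi,\sF)=0$, and both $\ge3\eps$ if not.

By induction, the terms of the sequence $M(X,\sF,Q_0^{2^i})$, $i\ge0$, are either all $\le\eps$ or all $\ge3\eps$. To decide which, apply Lemma~\ref{lem:gap} to $X$ itself; here $h\le r^2\le R$, and $b$ depends on $\sF$ but not on $i$. The sequence tends to $0$ if $H^{2d}_c(X,\sF)=0$, and its lower limit is at least $4\eps$ otherwise.
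\end{proof}

We can now finish the proof. Let $\sV,\sW\in\sT$. The space $H^{2d}_c(X,\sW\otimes\sV^\vee)(d)$ is dual to $\Hom_{X_{\bar k}}(\sW,\sV)$, which is non-zero if $\sW=\sV$. Conversely, if it is non-zero, a Frobenius eigenvector in it spans a character $\chi$ of the Galois group of $k$ and defines a non-zero map $\sW\otimes\chi\to\sV$ on $X$. By irreducibility this map is an isomorphism, so $\sW=\sV$ by the choice of $\sT$.

Let $\Sigma$ be the finite set $\coprod_{j=1}^RX(\F_{Q_0^j})$. We have $|t_{\sV^\vee}|\le r$, and $|X(\F_Q)|\le eQ^d$ for all $Q$. So for $\sV\ne\sW$, Proposition~\ref{prop:key} gives
\[
2\eps\le M(X,\sV\otimes\sV^\vee,Q_0)-M(X,\sW\otimes\sV^\vee,Q_0)
\le er\max_{x\in\Sigma}|t_\sV(x)-t_\sW(x)|.
\]
Thus the vectors $t_\sV|_\Sigma\in\C^\Sigma$, for $\sV\in\sT$, have sup norm at most $r$ and lie at distance at least $2\eps/(er)$ from one another. Therefore $\sT$ is finite. \qed

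\section{Remarks and Comments}\label{sec:comments}

\subsection{Scope of the method}
The curve in Lemma~\ref{lem:sample} depends on $\sF$ and on $Q$. It may be disconnected, and the sheaves are not required to stay irreducible on it. This is why no Lefschetz theorem is needed. In return, we do not obtain a single curve which serves all sheaves, as \cite{Esn17} does. Moreover, the end of the proof of Proposition~\ref{prop:key} uses the cohomology of $\sF$ on $X$, so we make no claim about the $2$-skeleton sheaves of \cite{EK12}.

\subsection{Ramification bounded by a divisor}
The argument also proves Deligne's theorem and its extension to normal schemes in \cite{Esn17}, without deducing one from the other.

\begin{thm}[Deligne, Esnault]\label{thm:D}
If $X$ is normal, then $\sS(X,r,D)$ is finite for every $\bar X$, $D$ and $r$ as in the introduction.
\end{thm}

\begin{proof}
Shrink $X$ as in Section~\ref{sec:proof}, keeping $\bar X$ and $D$. The support of $D$ is still contained in $\bar X\setminus X$, and the bound on Swan conductors along curves persists. Define $\sT$ and $\sH$ from $\sS(X,r,D)$. Only Lemma~\ref{lem:betti} needs a new proof. On $C_\varphi$ we have
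\[
\Sw(\sW\otimes\sV^\vee)\le r\big(\Sw(\sW)+\Sw(\sV)\big)\le2r\deg D|_{\bar C_\varphi}
\]
(see \cite[\S3.1]{EK12} for the first inequality), and $h^1_c(C_\varphi,\Ql)$ is bounded by constructibility. By \eqref{eq:gos}, it remains to bound $\deg D|_{\bar C_\varphi}$.

Choose a closed embedding $X\subset\A^s$. Let $Y$ be the closure of $X$ in $\bar X\times\PP^s$, and let $H$ be the pullback to $Y$ of the hyperplane at infinity. The support of $H$ is $Y\setminus X$, so $D|_Y\le cH$ for some integer $c\ge1$. The map $C_\varphi\to X$ extends to $\bar C_\varphi\to Y$, and $\deg H|_{\bar C_\varphi}$ is at most the degree of the closed curve $C_\varphi\subset\A^{1+s}$. This curve is cut out by the equations of $X$ and the $d$ equations $\varphi(t)=\pi(x)$. Their number and degrees are bounded independently of $Q$ and $\varphi$. By B\'ezout's inequality \cite[Ex.~12.3.1]{Ful98}, so is the degree of $C_\varphi$.
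\end{proof}

\end{document}
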